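\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Asymptotic enumeration of shellings]{Asymptotic enumeration of shellings of cross-polytopes and complete multipartite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shellings, Cross-polytope, Completely unimodal numberings, Increasing labellings, Asymptotic enumeration}
\subjclass[2020]{05A16, 05E45, 52B22}

\begin{abstract}
In this work we count shellings of simplicial complexes in arbitrary dimension. We prove that a random ordering of the $2^d$ facets of the $d$-dimensional cross-polytope is a shelling with probability $\big((2+o(1))/(\pi e d)\big)^{2^{d-1}}$, and we give the corresponding formula for all complete multipartite complexes with parts of bounded size. This also enumerates the completely unimodal numberings of the cube.

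These formul\ae{} come from a general upper bound. It shows that, per facet and in large dimension, the cross-polytope asymptotically maximizes the shelling probability among all flag spheres and all balanced spheres. It also yields a limit shape for random shellings.

Furthermore, we determine the logarithm of the shelling probability up to absolute constant factors for complete multipartite complexes with equal parts of any size, and for the skeleta of a simplex up to the middle dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting shellings}
A shelling of a pure simplicial complex $\Delta$ with $N$ facets is a labelling of the facets by $1,\dots,N$ in which every facet, apart from the first one, meets the earlier facets in a pure subcomplex of codimension one. We write $S(\Delta)$ for the number of shellings. Thus
\[
p(\Delta):=\frac{S(\Delta)}{N!}
\]
is the probability that a uniformly random labelling is a shelling.

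Bruggesser and Mani~\cite{BM} proved that the boundary of every polytope has a shelling, and the existence of shellings has been studied for many other complexes, see~\cite{Ziegler}. Much less is known about their number. The problem of counting shellings was put forward by Gao and Peng~\cite{GP}, who treated complexes of dimension one, i.e., graphs. For complete graphs and complete bipartite graphs one has
\begin{equation}\label{eq:graphs}
p(K_n)=\frac{n\,2^{n-2}}{\binom{2n-2}{n-1}},\qquad p(K_{m,n})=\frac{m+n}{\binom{m+n}{n}},
\end{equation}
by Stanley~\cite{StanleyMO} and by~\cite{GP}, respectively, and the case of trees reduces to Knuth's hook-length formula~\cite{GP}. Fang et al.~\cite{Fang} enumerated orderings with connected initial segments in a larger class of structures, but from dimension two on connectedness is much weaker than the shelling condition. Wild~\cite{Wild} counted the shellings of some small complexes by computer.

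Here we consider the analogues of the two families in~\eqref{eq:graphs} in arbitrary dimension, for which we know of no earlier asymptotic enumeration. The most prominent instance is the boundary $C_d$ of the $d$-dimensional cross-polytope. We show that
\begin{equation}\label{eq:cross}
S(C_d)=(2^d)!\,\Big(\frac{2+O(d^{-1/6}\log d)}{\pi e d}\Big)^{2^{d-1}}.
\end{equation}
This is a special case of Theorem~\ref{thm:multi} on complete multipartite complexes with bounded parts. The upper bound holds for all balanced complexes with the same ridge degrees and for flag complexes with constant ridge degree (Theorem~\ref{thm:extremal}). Parts of unbounded size and skeleta of simplices are treated in Theorem~\ref{thm:large}, where we obtain the order of magnitude of $\log p(\Delta)$, but not the leading constant.

\subsection{Complexes of a given type}\label{ssec:type}
All complexes in this work are finite and pure, and their facets have $d\ge2$ vertices. A \emph{ridge} is a face with $d-1$ vertices, and the \emph{degree} $q(\tau)$ of a ridge $\tau$ is the number of facets containing it. We say that $\Delta$ has \emph{type} $(q_1,\dots,q_d)$, where $q_i\ge2$, if the $d$ ridges of each facet have these degrees in some order. With a type we associate the numbers
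\[
\mu:=\sum_{i=1}^d\frac{q_i-1}{q_i},\qquad \nu:=\sum_{i=1}^d\frac{q_i-1}{q_i^2}.
\]
For example, the boundary of a simplicial $d$-polytope has type $(2,\dots,2)$, with $\mu=d/2$ and $\nu=d/4$.

A complex is \emph{flag} if every set of pairwise adjacent vertices is a face. It is \emph{balanced of type} $(q_1,\dots,q_d)$ if its vertices are coloured with $1,\dots,d$ such that every facet contains all colours and every ridge missing the colour $i$ has degree $q_i$. The basic balanced example is the \emph{complete multipartite complex} $K(q_1,\dots,q_d)$. It has $q_i$ vertices of colour $i$, and each choice of one vertex of every colour is a facet. We identify its facets with the vectors $v\in\prod_i\{0,\dots,q_i-1\}$. In particular, $K(m,n)=K_{m,n}$ and $K(2,\dots,2)=C_d$.

\subsection{Increasing labellings and numberings of the cube}
The facets of $C_d$ are the vertices of the cube $\{0,1\}^d$. Its shellings are the \emph{completely unimodal numberings} of Williamson Hoke~\cite{Hoke}, i.e., the labellings with exactly one local minimum on every subcube. They are a combinatorial abstraction of linear objective functions, compare with Kalai~\cite{Kalai}. Matou\v{s}ek~\cite{Matousek} and Foniok et al.~\cite{FGKS} estimated the number of edge orientations induced by such numberings; those estimates concern a different quantity and are not used here.

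Every increasing labelling (linear extension) of the Boolean lattice $B_d$ is completely unimodal. Improving on Sha and Kleitman~\cite{ShaK}, Brightwell and Tetali~\cite{BT} showed that the number $e(B_d)$ of these labellings satisfies
\[
2^{-d}\log e(B_d)=\log\binom{d}{\lfloor d/2\rfloor}-\frac32+O\Big(\frac{\log d}{d}\Big).
\]
This is the earlier result closest to ours, and it gives the lower bound in~\eqref{eq:cross}. The new part of~\eqref{eq:cross} is the upper bound: all shellings together outnumber the increasing labellings of this one poset only by a factor $\exp(o(2^d))$.

The difficulty is that a shelling is not tied to a partial order known in advance. We recover enough of that order from a small sample of facets. The general idea of encoding an object by a small ``fingerprint'' is due to Kleitman and Winston~\cite{KW} and to Sapozhenko~\cite{Sap}.

\subsection{Notation}
Logarithms are natural, and $[n]=\{1,\dots,n\}$. A \emph{labelling} is a bijection $L$ from the set of facets to $[N]$. We denote by $\Phi$ the standard normal distribution function and by $I(t):=\Phi'(\Phi^{-1}(t))$, $0<t<1$, the Gaussian isoperimetric function. In Sections~\ref{sec:upper} and~\ref{sec:families} all $q_i$ are at most a fixed integer $q$, and implied constants depend only on $q$. In Section~\ref{sec:large} they are absolute.

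\section{Shellings and their networks}

\subsection{Combinatorial description}
Fix a labelling $L$. A face of a facet $v$ is \emph{old} at $v$ if it lies in a facet with a smaller label, and \emph{new} otherwise. Then $L$ is a shelling if and only if, at every facet, each old face lies in an old ridge. Equivalently, a face of $v$ is new precisely if all ridges of $v$ containing it are new. We set
\[
r(v):=\#\{\text{old ridges of }v\},\qquad \tilde r(v):=\sum_{\tau\text{ old ridge of }v}\frac1{q(\tau)}.
\]
Every face is new at exactly one facet. Hence every shelling satisfies the classical identity
\begin{equation}\label{eq:faces}
\sum_v\binom{d-r(v)}{j}=\#\{\text{faces with }d-j\text{ vertices}\},\qquad 0\le j\le d.
\end{equation}
In particular, the numbers $h_k:=\#\{v:r(v)=k\}$ are the same for all shellings. They form the \emph{$h$-vector} of $\Delta$.

Now let $\Delta$ have type $(q_1,\dots,q_d)$. The \emph{network} of $L$ has the facets as nodes. For every ridge $\tau$ it has an arc of weight $1/q(\tau)$ from the first facet containing $\tau$ to each other facet containing $\tau$. Labels increase along arcs. The weight entering $v$ is $\tilde r(v)$, and the weight leaving $v$ is
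\begin{equation}\label{eq:out}
\sum_{\tau\text{ new ridge of }v}\Big(1-\frac1{q(\tau)}\Big)=\tilde r(v)+\mu-r(v).
\end{equation}
Let $B_L(i)$ be the total weight of the arcs $u\to v$ with $L(u)\le i<L(v)$. Summing outgoing minus incoming weight over the first $i$ facets gives
\begin{equation}\label{eq:cut}
B_L(i)=\sum_{L(v)\le i}\big(\mu-r(v)\big).
\end{equation}
Since $B_L(N)=0$, the mean of $r$ is $\mu$.

\subsection{Second moments}
For $s>0$ we call a labelling \emph{$s$-concentrated} if
\[
\sum_v(r(v)-\mu)^2\le s^2N\qquad\text{and}\qquad\sum_v(\tilde r(v)-\nu)^2\le s^2N.
\]

\begin{lemma}\label{lem:var}
Let $\Delta$ be balanced of type $(q_1,\dots,q_d)$, or flag of type $(q,\dots,q)$. Then every shelling of $\Delta$ is $\sqrt\nu$-concentrated.
\end{lemma}

\begin{proof}
Expectations refer to a uniformly random facet $v$. In the balanced case let $X_i$ indicate that the ridge of $v$ missing the colour $i$ is new. Then $\E X_i=1/q_i$. For $i\ne j$, the number $N\,\E X_iX_j$ counts the faces missing exactly the colours $i$ and $j$. The link of such a face is a bipartite graph with at least $q_i$ vertices of colour $i$, each of degree $q_j$. Thus the face lies in at least $q_iq_j$ facets, and $\E X_iX_j\le1/(q_iq_j)$. So the $X_i$ have non-positive covariances, and their variances add up to $\nu$. Consequently $r=\sum_i(1-X_i)$ and $\tilde r=\sum_i(1-X_i)/q_i$ have means $\mu$ and $\nu$, and variances at most $\nu$.

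In the flag case the link of a face with $d-2$ vertices is a $q$-regular graph. It has no triangle, as there is no face with $d+1$ vertices. Hence it has at least $2q$ vertices and at least $q^2$ edges. For $k=d-r$, identity~\eqref{eq:faces} gives $\E k=d/q$ and $\E k(k-1)\le d(d-1)/q^2$. The variance of $r$ is therefore at most $d(q-1)/q^2=\nu$. Finally, $\tilde r=r/q$ and $\nu=\mu/q$.
\end{proof}

\subsection{The profile of a labelling}
The \emph{profile} of $L$ is the function $y_L(t):=r(v)-\mu$ on $(0,1)$, where $v$ is the facet with label $\lceil tN\rceil$. We put
\[
\beta_L(t):=-\int_0^ty_L(x)\,dx,\qquad \Lambda(L):=\int_0^1y_L(t)\,\Phi^{-1}(t)\,dt.
\]
By~\eqref{eq:cut}, $\beta_L$ interpolates the values $\beta_L(i/N)=B_L(i)/N$ linearly. It is thus non-negative and vanishes at $0$ and $1$.

\begin{lemma}\label{lem:gauss}
Every $s$-concentrated labelling satisfies
\[
\int_0^1\frac{\beta_L(t)}{I(t)}\,dt=\Lambda(L)\le s.
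\]
Moreover, for $0<\varepsilon\le1/2$,
\[
\int_0^1\log\big(I(t)+\varepsilon\big)\,dt=-\frac12\log(2\pi e)+O\Big(\varepsilon\log\frac1\varepsilon\Big).
\]
\end{lemma}

\begin{proof}
Since $(\Phi^{-1})'=1/I$, the first identity follows by integration by parts. The boundary terms vanish because $\beta_L$ is Lipschitz and $t\,\Phi^{-1}(t)\to0$ for $t\to0$, and symmetrically at $1$. The bound $\Lambda(L)\le s$ is the Cauchy--Schwarz inequality, as $\int_0^1(\Phi^{-1})^2=1$.

The substitution $t=\Phi(x)$ gives $\int_0^1\log I=-\frac12\log(2\pi e)$. From $I''=-1/I$ we see that $I$ is concave, so $I(t)\ge\frac12\min(t,1-t)$. Hence
\[
0\le\int_0^1\log\Big(1+\frac{\varepsilon}{I(t)}\Big)dt\le2\int_0^{1/2}\log\Big(1+\frac{2\varepsilon}t\Big)dt=O\Big(\varepsilon\log\frac1\varepsilon\Big).\qedhere
\]
\end{proof}

\section{A general upper bound}\label{sec:upper}

\subsection{The number of concentrated labellings}
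\begin{prop}\label{prop:main}
Let $\Delta$ have type $(q_1,\dots,q_d)$ with all $q_i\le q$. Let $s>0$, put
\[
\rho:=\frac sd,\qquad\varepsilon:=\max\big(d^{-1/(q+4)},\rho^{1/3}\big),
\]
and assume $\varepsilon\le1/(20q)$. For $0\le\lambda\le1$, the number of $s$-concentrated labellings with $\Lambda(L)\le\lambda s$ is at most
\[
N!\,\Big(\frac{s}{\nu\sqrt{2\pi e}}\Big)^N\exp\Big(N\Big(\lambda-1+O\Big(\varepsilon\log\frac1\rho\Big)\Big)\Big).
\]
\end{prop}

\begin{remark}
By Lemma~\ref{lem:gauss}, the case $\lambda=1$ covers all $s$-concentrated labellings. Smaller values of $\lambda$ are needed only for the limit shape.
\end{remark}

The proof takes up the rest of this section. We may assume that an $s$-concentrated labelling exists. Its first facet has $r=0$, so $\mu^2\le s^2N$. As $\mu\ge d/2$, this gives $N\ge1/(4\rho^2)$. We set
\begin{equation}\label{eq:m}
m:=\Big\lceil\frac1{\rho\varepsilon^2}\Big\rceil,\qquad\text{such that}\qquad\frac mN\le\frac{8\rho}{\varepsilon^2}\le8\varepsilon<1.
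\end{equation}
The points $i_j:=\lfloor jN/m\rfloor$ divide $[N]$ into $m$ \emph{blocks} $(i_{j-1},i_j]$ of sizes $n_j$, with $1\le n_j\le2N/m$. Given $L$, we denote by $T(v)\in[m]$ the index of the block containing $L(v)$.

\subsection{Fingerprints}
A \emph{list system} assigns to each facet $v$ a non-empty interval $J_v\subseteq[m]$. We write $c_j:=\#\{v:j\in J_v\}$ and $x_j:=\#\{v:j=\max J_v\}$, so that $\sum_jx_j=N$.

\begin{lemma}\label{lem:finger}
To every $s$-concentrated labelling $L$ one can assign a list system with $T(v)\in J_v$ for all $v$ and
\begin{equation}\label{eq:column}
c_j\le\frac{B_L(i_j)}{(1-10q\varepsilon)\,\nu}+x_j,\qquad1\le j\le m,
\end{equation}
in such a way that at most $(em/\varepsilon)^{7\varepsilon N}$ different list systems occur.
\end{lemma}

\begin{proof}
We estimate the block $a(v)$ in which $v$ becomes available, and then the block $b(v)$ in which its successors start to become available. The label of $v$ is confined between the two.

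\smallskip
\emph{Step 1: a sample.}
Let $f_v(j)$ count the ridges of $v$ that lie in some facet $u\ne v$ with $T(u)\le j$. Then $f_v(T(v))\ge r(v)$. For $j<T(v)$, the number $f_v(j)$ counts exactly the arcs $u\to v$ with $T(u)\le j$.

Let $R$ contain each facet independently with probability $\varepsilon$. For a ridge $\tau$ of $v$, put $\xi_{v,\tau}:=\varepsilon^{1-q(\tau)}$ if all facets $u\neq v$ containing $\tau$ belong to $R$, and $\xi_{v,\tau}:=0$ otherwise. Two distinct facets share at most one ridge, so for fixed $v$ these $d$ variables are independent. They have mean $1$ and variance at most $\varepsilon^{1-q}$. Let $\hat f_v(j)$ be the sum of $\xi_{v,\tau}$ over the ridges counted by $f_v(j)$. This function is determined by $R$ and the restriction of $T$ to $R$.

The sets of ridges counted by $f_v(1),\dots,f_v(m)$ are nested. Therefore Kolmogorov's maximal inequality shows that
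\begin{equation}\label{eq:accurate}
\max_j|\hat f_v(j)-f_v(j)|\le\varepsilon^2d
\end{equation}
fails with probability at most $\varepsilon^{-q-3}/d\le\varepsilon$. We fix a set $R$ for which $|R|$ and the number of failures add up to at most $2\varepsilon N$. Let $E_0$ consist of the facets violating~\eqref{eq:accurate} or one of the inequalities
\begin{equation}\label{eq:typical}
|r(v)-\mu|\le\varepsilon^2d,\qquad|\tilde r(v)-\nu|\le\varepsilon^2d.
\end{equation}
By Chebyshev's inequality, at most $2\rho^2\varepsilon^{-4}N\le\varepsilon N$ facets violate~\eqref{eq:typical}. Thus $|R|+|E_0|\le3\varepsilon N$.

\smallskip
\emph{Step 2: left endpoints.}
For $v\in E_0$ put $a(v):=T(v)$. For $v\notin E_0$ let $a(v)$ be the least $j\in[m]$ with $\hat f_v(j)\ge\mu-2\varepsilon^2d$. By~\eqref{eq:accurate} and~\eqref{eq:typical} the value $j=T(v)$ qualifies. Hence $a(v)\le T(v)$ for all $v$, and
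\begin{equation}\label{eq:left}
f_v(a(v))\ge\mu-3\varepsilon^2d\ge r(v)-4\varepsilon^2d,\qquad v\notin E_0.
\end{equation}
Call an arc $u\to v$ \emph{late} if $T(u)>a(v)$. If $a(v)=T(v)$, no late arc enters $v$. Otherwise $v\notin E_0$, and the number of late arcs entering $v$ is $r(v)-f_v(a(v))\le4\varepsilon^2d$. Consequently, the set $E_1$ of facets with more than $\varepsilon d$ outgoing late arcs has size at most $4\varepsilon N$.

\smallskip
\emph{Step 3: right endpoints.}
For $0\le j\le m$ let $g_u(j)$ count the ridges of $u$ that lie in some facet $v\ne u$ with $a(v)\le j$. This function is non-decreasing, and $g_u(0)=0$. Let $b(u)$ be the largest $j\in[m]$ with $g_u(j-1)\le\mu+2\varepsilon d$. Every new ridge counted by $g_u(T(u)-1)$ carries a late arc leaving $u$. For $u\notin E_0\cup E_1$ we obtain
\[
g_u(T(u)-1)\le r(u)+\varepsilon d\le\mu+2\varepsilon d,
\]
and so $T(u)\le b(u)$. For these facets we put $J_u:=\{a(u),\dots,b(u)\}$. For $u\in E_0\cup E_1$ we put $J_u:=\{T(u)\}$.

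The list system is determined by the \emph{fingerprint} of $L$, which consists of the sets $R$, $E_0$, $E_1$ and the restriction of $T$ to their union. A fingerprint marks at most $7\varepsilon N$ facets, each in one of $7m$ ways. The number of fingerprints is thus at most
\[
\sum_{k\le7\varepsilon N}\binom Nk(7m)^k\le\Big(\frac{em}{\varepsilon}\Big)^{7\varepsilon N}.
\]

\smallskip
\emph{Step 4: proof of~\eqref{eq:column}.}
Fix $j$ and let $Z:=\{u\notin E_0\cup E_1:a(u)\le j<b(u)\}$, so that $c_j=|Z|+x_j$. To each $u\in Z$ we assign some of the arcs counted by $B_L(i_j)$.

If $T(u)>j$, we take the arcs that enter $u$ from the first $j$ blocks. By~\eqref{eq:left} this omits at most $4\varepsilon^2d$ of the arcs entering $u$. So the assigned weight is at least $\tilde r(u)-4\varepsilon^2d\ge\nu-5\varepsilon d$.

If $T(u)\le j$, then $g_u(j)$ counts all old ridges of $u$. Since $j<b(u)$, it counts at most $\mu+2\varepsilon d-r(u)\le3\varepsilon d$ new ridges. We take the arcs that leave $u$ through the remaining new ridges. By~\eqref{eq:out} and~\eqref{eq:typical} their weight is at least $\nu-2\varepsilon^2d-3\varepsilon d\ge\nu-5\varepsilon d$. Their heads $v$ satisfy $T(v)\ge a(v)>j$. Hence these arcs are counted by $B_L(i_j)$, and their heads lie outside $Z$.

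An assigned arc belongs to its head if the head lies in $Z$, and to its tail otherwise. Thus no arc is assigned twice, and $|Z|(\nu-5\varepsilon d)\le B_L(i_j)$. As $\nu\ge d/(2q)$, this proves~\eqref{eq:column}.
\end{proof}

\subsection{Labellings with a given list system}
The next lemma is an elementary substitute for Br\`egman's inequality on permanents~\cite{Bregman}.

\begin{lemma}\label{lem:lists}
Given a list system, the number of labellings with $T(v)\in J_v$ for all $v$ is at most
\[
N!\,\Big(\frac{eN}m\Big)^m\prod_{j=1}^m\Big(\frac{c_j}N\Big)^{n_j}.
\]
\end{lemma}

\begin{proof}
We may assume that all $c_j$ are positive, and we put $w_j:=n_j/c_j$. Each possible function $T$ contributes $\prod_jw_j^{n_j}$ to the expansion of $\prod_v\sum_{j\in J_v}w_j$. By the inequality of arithmetic and geometric means, the latter product is at most $(\frac1N\sum_jc_jw_j)^N=1$. So there are at most $\prod_j(c_j/n_j)^{n_j}$ functions $T$, and each of them arises from $\prod_jn_j!$ labellings. It remains to use $n!\le en(n/e)^n$, $\prod_jn_j\le(N/m)^m$ and $(N/e)^N\le N!$.
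\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Consider a list system assigned to some $s$-concentrated labelling $L$ with $\Lambda(L)\le\lambda s$, and fix one such $L$. Put $\kappa:=s/\nu$. Since $d/(2q)\le\nu\le d/4$, we have $4\rho\le\kappa\le2q\rho\le1$.

For $i_{j-1}<tN\le i_j$ let $c(t):=c_j/N$. Then~\eqref{eq:column} gives
\[
c(t)\le\frac{\beta_L(t)}{(1-10q\varepsilon)\,\nu}+\theta(t),\qquad
\theta(t):=\frac2\nu\int_{i_{j-1}/N}^{i_j/N}|y_L(x)|\,dx+\frac{x_j}N.
\]
Each of these intervals has length at most $2/m$, and $\int_0^1|y_L|\le s$. Therefore
\[
\int_0^1\theta(t)\,dt\le\frac{4\kappa+2}m\le6\rho\varepsilon^2\le2\kappa\varepsilon^2.
\]
We now apply the inequality $\log c\le\log z+c/z-1$ with $z=\kappa(I(t)+\varepsilon)$ and integrate. By Lemma~\ref{lem:gauss},
\begin{align*}
\int_0^1\log c(t)\,dt
&\le\log\kappa+\int_0^1\log(I(t)+\varepsilon)\,dt+\frac{\Lambda(L)}{(1-10q\varepsilon)\,s}+2\varepsilon-1\\
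&\le\log\frac{\kappa}{\sqrt{2\pi e}}+\lambda-1+O\Big(\varepsilon\log\frac1\varepsilon\Big).
\end{align*}
The left-hand side equals $\frac1N\sum_jn_j\log(c_j/N)$, so this bounds the product in Lemma~\ref{lem:lists}. By~\eqref{eq:m} we have $(eN/m)^m=\exp(O(N\varepsilon\log(1/\varepsilon)))$. Finally, $\varepsilon\ge\rho^{1/3}$ and $m\le2\rho^{-5/3}$, so Lemma~\ref{lem:finger} leaves $\exp(O(N\varepsilon\log(1/\rho)))$ list systems. Summing over them completes the proof.
\end{proof}

\section{Families of complexes of large dimension}\label{sec:families}
Throughout this section $d\to\infty$, and we abbreviate $\delta_d:=d^{-1/(q+4)}\log d$.

\subsection{Balanced complexes and flag complexes}
\begin{theorem}\label{thm:extremal}
Let $\Delta$ be balanced of type $(q_1,\dots,q_d)$ with all $q_i\le q$, or flag of type $(q,\dots,q)$. Then, uniformly in $\Delta$,
\[
p(\Delta)^{1/N}\le\frac{1+O(\delta_d)}{\sqrt{2\pi e\nu}}.
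\]
\end{theorem}

\begin{remark}
The complex $K(q_1,\dots,q_d)$ is both balanced and flag. By Theorem~\ref{thm:multi} the bound is therefore asymptotically attained for every type.
\end{remark}

\begin{proof}
By Lemma~\ref{lem:var} we may apply Proposition~\ref{prop:main} with $s=\sqrt\nu$ and $\lambda=1$. Here $\rho^{1/3}\le d^{-1/6}$, so $\varepsilon=d^{-1/(q+4)}$, and $\log(1/\rho)=O(\log d)$.
\end{proof}

\subsection{Complete multipartite complexes}
\begin{theorem}\label{thm:multi}
Let $2\le q_i\le q$ for all $i$, and $N=q_1\cdots q_d$. The number of shellings of $K=K(q_1,\dots,q_d)$ is given by
\[
S(K)=N!\,\Big(\frac{1+O(\delta_d)}{2\pi e\nu}\Big)^{N/2},\qquad\nu=\sum_{i=1}^d\frac{q_i-1}{q_i^2}.
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:extremal}. For the lower bound we use the well-known shellings by rank. Let $|v|$ be the number of non-zero entries of $v$, and take any labelling along which $|v|$ is non-decreasing. If $u$ precedes $v$, there is an index $i$ with $v_i\neq0$ and $u_i\ne v_i$, since otherwise $|u|\le|v|$ would force $u=v$. Replacing $v_i$ by $0$ gives an earlier facet. So the ridge of $v$ missing the colour $i$ is old, and it contains the common face of $u$ and $v$. The labelling is thus a shelling.

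Let $N_k$ count the facets with $|v|=k$, and let $H$ be the entropy of the distribution $(N_k/N)_k$. The multinomial theorem yields
\[
p(K)\ge\frac{\prod_kN_k!}{N!}\ge\prod_k\Big(\frac{N_k}N\Big)^{N_k}=e^{-NH}.
\]
For a uniformly random facet, $|v|$ has variance $\nu$. Adding an independent uniform variable on $[0,1]$ produces a density with differential entropy $H$ and variance $\nu+\frac1{12}$. The normal law maximizes entropy for a given variance, see~\cite{CT}. Hence, for all $d$ and all part sizes,
\begin{equation}\label{eq:lower}
p(K)\ge\Big(2\pi e\Big(\nu+\frac1{12}\Big)\Big)^{-N/2}.
\end{equation}
As $\nu\ge d/(2q)$, the theorem follows.
\end{proof}

Comparing~\eqref{eq:lower} with Proposition~\ref{prop:main} also describes a typical shelling: the facet with label $tN$ has about $\mu+\sqrt\nu\,\Phi^{-1}(t)$ old ridges.

\begin{coroll}
Let $L$ be a uniformly random shelling of the complex $K$ of Theorem~\ref{thm:multi}. For $0<\gamma\le1$,
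\[
\mathbb P\Big\{\int_0^1\Big(\frac{y_L(t)}{\sqrt\nu}-\Phi^{-1}(t)\Big)^2dt\ge2\gamma\Big\}\le\exp\big(-N(\gamma-O(\delta_d))\big).
\]
\end{coroll}

\begin{proof}
By Lemma~\ref{lem:var} the integral is at most $2-2\Lambda(L)/\sqrt\nu$. We apply Proposition~\ref{prop:main} with $s=\sqrt\nu$ and $\lambda=1-\gamma$, and divide by the lower bound for $S(K)$ from~\eqref{eq:lower}.
\end{proof}

\subsection{Cross-polytopes and other simplicial polytopes}
For $q=2$ we have $\nu=d/4$, and Theorem~\ref{thm:multi} takes the following form.

\begin{coroll}
The number of shellings of the $d$-dimensional cross-polytope, and hence the number of completely unimodal numberings of the $d$-cube, is given by~\eqref{eq:cross}. Equivalently,
\[
2^{-d}\log S(C_d)=\log\binom d{\lfloor d/2\rfloor}-\frac32+O(d^{-1/6}\log d).
\]
\end{coroll}

\begin{remark}
For the cube, the proof of Lemma~\ref{lem:var} only uses that each square has exactly one local minimum. In the theory of fitness landscapes this is the absence of reciprocal sign epistasis~\cite{Poelwijk}. If the fitness values on $\{0,1\}^d$ are independent with a common continuous law, this event thus has probability $\big((2+o(1))/(\pi ed)\big)^{2^{d-1}}$.
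\end{remark}

For a general simplicial polytope the $h$-vector takes the place of Lemma~\ref{lem:var}.

\begin{theorem}
Let $\Delta$ run through a sequence of boundaries of simplicial $d$-polytopes, and let $\sigma$ be the standard deviation of the distribution $(h_k/N)_k$. If $\sigma=o(d)$, then
\[
p(\Delta)^{1/N}\le(1+o(1))\,\frac{4\max(\sigma,1)}{d\sqrt{2\pi e}}.
\]
\end{theorem}

\begin{proof}
Here $\tilde r=r/2$ and $\nu=\mu/2=d/4$, so every shelling is $s$-concentrated for $s=\max(\sigma,1)$. Since $1/d\le\rho=o(1)$, we have $\varepsilon\log(1/\rho)\to0$, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{example}
The $h$-vector of the dual of the $d$-dimensional permutohedron consists of the Eulerian numbers, with $\sigma^2=(d+2)/12$. This gives $p(\Delta)^{1/N}\le(1+o(1))\sqrt{2/(3\pi ed)}$.
\end{example}

\section{Families with large ridge degree}\label{sec:large}

\subsection{Enumeration results}
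We now allow the ridge degree to grow, as it does in~\eqref{eq:graphs}. Let $K_q^d:=K(q,\dots,q)$ with $d$ parts, and let $U_n^d$ be the skeleton of the simplex whose facets are all $d$-subsets of $[n]$.

\begin{theorem}\label{thm:large}
With absolute implied constants,
\begin{align*}
-\log p(K_q^d)&=\Theta\Big(q^d\log\Big(1+\frac dq\Big)\Big)&&\text{for all }q,d\ge2,\\
-\log p(U_n^d)&=\Theta\Big(\binom n{d-1}\Big)&&\text{for all }2\le d\le n/2.
\end{align*}
\end{theorem}

\begin{remark}
The complex $U_n^d$ has type $(q,\dots,q)$ with $q=n-d+1$. In both families we put $D:=d/q$, so that there are $ND$ ridges. For $U_n^d$ we have $D\le1$. Both assertions therefore read $-\log p=\Theta(N\log(1+D))$, and we prove them together.
\end{remark}

\subsection{Proof of the upper bound for the probability}
First let $q\ge3200$. In a shelling, the number $k(v)=d-r(v)$ of new ridges has mean $D$. Every face with $d-2$ vertices lies in at least $q^2/2$ facets, so~\eqref{eq:faces} gives
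\begin{equation}\label{eq:second}
\sum_vk(v)(k(v)-1)\le\frac{2Nd(d-1)}{q^2}.
\end{equation}
The variance of $k$ is at most $2D$. For $K_q^d$ this follows from Lemma~\ref{lem:var}, and for $U_n^d$ from~\eqref{eq:second} and $D\le1$.

Call a position \emph{exceptional} if its facet has $k>d/2$. Then $k(k-1)\ge d(d-1)/4$, so there are at most $8N/q^2$ exceptional positions. Put $M:=\lceil N\min(1,D)/200\rceil$. Since $M\ge N/(100q)$, at most $M/4$ positions are exceptional.

Suppose that the first $i<M$ facets of a shelling are given. Consider the pairs consisting of an unused facet and one of its ridges that lies in a used facet. By~\eqref{eq:cut} and the Cauchy--Schwarz inequality, their number is $qB_L(i)\le q\sqrt{2DNi}$. If position $i+1$ is not exceptional, its facet occurs in at least $d/2$ of these pairs. The number of choices for it is then at most
\[
\sqrt{\frac{8Ni}{D}}\le\frac{N}{5\sqrt{\max(1,D)}}\le\frac{N-i}{4\sqrt{\max(1,D)}}.
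\]
Summing over the possible sets of exceptional positions in $[M]$ yields
\[
p\le2^M\Big(4\sqrt{\max(1,D)}\Big)^{-3M/4}=2^{-M/2}\max(1,D)^{-3M/8}.
\]
Thus $-\log p=\Omega(N\log(1+D))$.

For $q<3200$, Theorem~\ref{thm:multi} covers all but finitely many of the complexes $K_q^d$, and there are only finitely many $U_n^d$. Each of the remaining complexes has two disjoint facets. These cannot start a shelling, so $p<1$, and it suffices to adjust the constant. \qed

\subsection{Proof of the lower bound for the probability}
If $D>1$, the complex is $K_q^d$, and the claim follows from~\eqref{eq:lower} and $\nu\le D$. Let $D\le1$. The shelling condition always holds at a facet with at most one new ridge, because the only faces outside its old ridges are then the facet and the new ridge, if there is one. We start with a small shelled subcomplex and use only such steps afterwards.

\smallskip
\emph{The seed.}
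In $K_q^d$ let $z(v)$ be the number of zero entries of $v$, and call the vertex $0$ of each colour \emph{special}. In $U_n^d$ let $z(v)$ be the largest $z\ge0$ with $[z]\subseteq v$, and call the vertices $1$ and $2$ special. Every labelling along which $z$ is non-increasing is a shelling. For $K_q^d$ we showed this in the proof of Theorem~\ref{thm:multi}. For $U_n^d$, let $u$ precede $v$ and pick $x\in v\setminus u$. Then $x\notin[z(v)]$, and exchanging $x$ for $z(v)+1$ gives an earlier facet that contains the ridge $v\setminus\{x\}\supseteq u\cap v$.

The \emph{seed} consists of the facets with $z\ge2$, i.e., those with at least two special vertices. Every ridge containing a special vertex lies in a seed facet; we call the other ridges \emph{ordinary}. For $j\ge2$, the number of facets with $z\ge j$ is at most $ND^j/j!$ in $K_q^d$, and at most $N(d/n)^j$ in $U_n^d$. In both cases it is at most $ND^22^{2-j}$.

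\smallskip
\emph{Covering the ordinary ridges.}
Let $\ell:=\lfloor\log_2(1/D)\rfloor$. We divide the non-special vertices into classes $0,\dots,\ell$, such that for $1\le j\le\ell$ the class $j$ has $2^{\ell-j}$ vertices (of each colour, in the case of $K_q^d$). This is possible as $2^\ell-1\le q-2$. The special vertices form the class $\ell+1$. The \emph{level} $\lev(\tau)$ of an ordinary ridge is the sum of the classes of its vertices. Averaging over all $ND$ ridges gives
\begin{equation}\label{eq:level}
\sum_{\tau\text{ ordinary}}\lev(\tau)\le ND\cdot\frac dq\sum_{j=1}^{\ell}j\,2^{\ell-j}\le2ND.
\end{equation}

Let $\tau$ be an ordinary ridge whose largest class is $j$. We choose a facet $F(\tau)$ by adding to $\tau$ a vertex of class $j+1$. The number of choices is at least $2^{\ell-j-1}\ge2^{-\lev(\tau)-2}/D$. The facet $F(\tau)$ is not in the seed, and it determines $\tau$, because the added vertex is its unique vertex of largest class. Every other ridge of $F(\tau)$ contains a special vertex or has a larger level than $\tau$.

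\smallskip
\emph{The probability.}
Generate a random labelling by giving the facets independent uniform times in $[0,1]$. Inside $[0,D/2]$ choose consecutive disjoint intervals as follows. First take one of length $2^{-z-1}D$ for each occurring value $z\ge2$, in decreasing order of $z$. Then take one of length $2^{-j-3}D$ for each occurring level $j$, in decreasing order of $j$. Given $F$, consider the event that each seed facet and each facet $F(\tau)$ falls into its interval, and that all other facets have times larger than $D/2$.

On this event the labelling is a shelling. Indeed, the seed is shelled first, each $F(\tau)$ has at most one new ridge, and the remaining facets have none. The events for different $F$ are disjoint, since they prescribe different sets of facets in $[0,D/2]$. Consequently,
\[
p\ge\Big(1-\frac D2\Big)^N\prod_{z(v)\ge2}2^{-z(v)-1}D\prod_{\tau\text{ ordinary}}2^{-2\lev(\tau)-5}.
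\]
The first factor is at least $e^{-ND}$. The second one is $\exp(-O(ND^2\log(2/D)))$ by our count of the seed facets, and the third one is at least $2^{-9ND}$ by~\eqref{eq:level}. Hence $-\log p=O(ND)$, which completes the proof of Theorem~\ref{thm:large}. \qed

\section*{Outlook}
We have not optimized the exponent of the error term in~\eqref{eq:cross}, and the true order of $\log(S(C_d)/e(B_d))$ remains open. So do the existence and the value of the limits of $q^{1-d}\log p(K_q^d)$ and $n^{1-d}\log p(U_n^d)$ for fixed $d\ge3$.

\end{document}
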